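\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hyp}{\mathcal{H}^3}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{On compact seven dimensional quaternionic contact manifolds with closed fundamental $4$-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study compact seven dimensional manifolds with an integrable quaternionic contact structure whose fundamental $4$-form is closed and whose torsion endomorphism is not zero. We show that such manifolds exist and that the simply connected ones are precisely the Aloff--Wallach spaces $W_{p,q}$ with $p>q>0$. In general they are locally modelled on three explicit families, each of which has compact members. One step of the proof settles the Goldberg conjecture for self-dual Einstein $4$-manifolds.
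\end{abstract}

\vskip15pt{\small\textbf{MSC classification}: 53C26; 53C25; 53C30}\vskip5pt

\section{Introduction}

A quaternionic contact (qc) structure, in the sense of Biquard \cite{Biq}, is a distribution $H$ of codimension three on a manifold $M$ of dimension $4n+3$, with the following properties. Locally $H$ is the kernel of a triple of $1$-forms $\eta=(\eta_1,\eta_2,\eta_3)$, and it carries an almost quaternion Hermitian structure $(g,I_1,I_2,I_3)$ with $d\eta_r|_H=2g(I_r\cdot,\cdot)$. We regard $g$ as part of the structure; multiplying $\eta$ and $g$ by a positive constant is a homothety.

When $n>1$, there are unique vector fields $\xi_r$ such that
\begin{equation}\label{reeb}
\eta_r(\xi_s)=\delta_{rs},\qquad (\xi_r\lrcorner\, d\eta_s+\xi_s\lrcorner\, d\eta_r)|_H=0 .
\end{equation}
When $n=1$ their existence is an additional condition, called \emph{integrability} by Duchemin \cite{D}, which we always assume. The $\xi_r$ span the vertical distribution $V$, and the splitting $TM=H\oplus V$ is preserved by a canonical connection, the Biquard connection. Its basic invariants are the normalized qc scalar curvature $S$ and the torsion endomorphism $T(\xi,\cdot)|_H$, $\xi\in V$. The $2$-forms $\omega_r=g(I_r\cdot,\cdot)$, extended by $V\lrcorner\,\omega_r=0$, give the fundamental $4$-form
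\[
\Omega=\omega_1\wedge\omega_1+\omega_2\wedge\omega_2+\omega_3\wedge\omega_3 .
\]

Ivanov and Vassilev \cite{IV} proved that for $n>1$ the form $\Omega$ is closed exactly when the torsion endomorphism vanishes; see also \cite{Con}. They asked what happens in dimension seven, recalling Salamon's compact $8$-manifold with a closed, non-parallel quaternionic $4$-form \cite{Sal}. In dimension seven, $\Omega$ is closed if and only if $V$ is integrable \cite[Theorem~4.7]{AFISV}, and this holds when the torsion endomorphism vanishes \cite{IMV2}. Conti, Fern\'andez and Santisteban \cite{CFS} showed that the converse fails, by means of left invariant structures on two solvable Lie groups. These groups are not unimodular, so they have no lattices. To our knowledge, no compact example has been given. We prove the following.

\begin{theorem}\label{thm:sc}
For all coprime integers $p>q>0$, the Aloff--Wallach space
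\[
W_{p,q}=\SU(3)/\{\diag(z^p,z^q,z^{-p-q}) : |z|=1\}
\]
has an invariant integrable qc structure with closed fundamental $4$-form and nowhere vanishing torsion endomorphism. Conversely, let $M$ be a compact simply connected seven dimensional qc manifold such that $d\Omega=0$ and the torsion endomorphism is not identically zero. Then $M$ is homothetic to exactly one of these examples.
\end{theorem}

Since $H^4(W_{p,q},\Z)$ has order $p^2+pq+q^2$ \cite{AW}, infinitely many homotopy types occur. With no assumption on the fundamental group we obtain the following classification. The three models are defined in Section~\ref{sec:class}.

\begin{theorem}\label{thm:class}
Let $M$ be a compact connected seven dimensional manifold with an integrable qc structure such that $d\Omega=0$ and the torsion endomorphism is not identically zero. Then exactly one of the following holds.
\begin{enumerate}
\item[\rm(A)] $M$ is locally isomorphic to Model A, a quotient of $\SU(3)$ or $\SU(2,1)$ by a one-parameter group of diagonal matrices.
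\item[\rm(B)] $M$ is locally isomorphic to Model B, which is determined by a surface with a holomorphic section $n$ of a Hermitian line bundle and Gauss curvature $4c+2|n|^2$, where $c\neq0$ is a constant.
\item[\rm(C)] The torsion endomorphism vanishes precisely on a finite, non-empty union of compact leaves of $V$. The complement is locally isomorphic to Model C, which is determined by a positive solution of $\Delta w=3w$ on an open set of hyperbolic $3$-space.
\end{enumerate}
Each of the three cases occurs. The function $S$ is constant in cases {\rm(A)} and {\rm(B)}, and non-constant in case {\rm(C)}.
\end{theorem}

The list is one of local models. We do not determine all the data that give rise to compact manifolds; in particular, we do not know whether $n\not\equiv0$ can happen in case (B).

In one case of the proof, the local leaf spaces of $V$ are self-dual, Einstein and almost K\"ahler, and we need to know that they are K\"ahler. This is an instance of the conjecture of Goldberg \cite{Gol} that compact almost K\"ahler Einstein manifolds are K\"ahler. Sekigawa \cite{Sek} proved it in dimension four for non-negative scalar curvature. Self-dual $4$-manifolds with $J$-invariant Ricci tensor were studied in \cite{AD,Kim}, and Einstein metrics of negative scalar curvature remain as an undecided case in the classification of \cite{Kim}. Our argument covers this case.

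\begin{theorem}\label{thm:goldberg}
A compact almost K\"ahler Einstein $4$-manifold with $W^-=0$, for the orientation given by the symplectic form, is K\"ahler.
\end{theorem}

In Section~\ref{sec:structure} we show that the condition $d\Omega=0$ leaves only two algebraic types for the torsion, and we prove a vanishing lemma which implies Theorem~\ref{thm:goldberg}. The classification is carried out in Section~\ref{sec:class}. In Section~\ref{sec:examples} we construct compact examples of the three kinds.

\section{Seven dimensional qc manifolds with closed fundamental $4$-form}\label{sec:structure}

From now on $M$ is a connected $7$-manifold with an integrable qc structure. We extend $g$ to $M$ by taking the $\xi_r$ orthonormal and orthogonal to $H$. A form is \emph{horizontal} if its interior product with $V$ is zero. The triple $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and other repeated indices are summed when no confusion can arise. For triples of forms $u,v$ we write
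\[
(u\times v)_i=u_j\wedge v_k-u_k\wedge v_j,\qquad u\cdot v=\textstyle\sum_r u_r\wedge v_r,\qquad \hat u_i=u_j\wedge u_k .
\]

Let $\alpha$ be the triple of $\mathfrak{sp}(1)$-connection forms of the Biquard connection, and set $A=\alpha+\frac S2\eta$ and $D=d+A\times$. By \cite[Proposition~3.1]{IV},
\begin{equation}\label{str}
D\eta=2\omega ,
\end{equation}
and this equation determines $A$. Conversely, suppose that $e^0,\dots,e^3,\eta_1,\eta_2,\eta_3$ is a coframe, and that \eqref{str} holds for some $A$ with $\omega_i=e^{0i}+e^{jk}$. Then the vector fields dual to the $\eta_r$ satisfy \eqref{reeb}, so $\eta$ defines an integrable qc structure.

Let $R_i=dA_i+A_j\wedge A_k$, and let $\phi$ be the horizontal part of $R$. The formula of \cite{IMV} for the qc Ricci $2$-forms, as stated in \cite[Section~4]{CFS}, gives
\begin{equation}\label{sigma}
\phi=-S\omega+\sigma,\qquad \sigma_r(X,Y)=T^0(X,I_rY)-T^0(I_rX,Y).
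\end{equation}
Here $T^0$ is the symmetric trace-free tensor on $H$ that encodes the torsion endomorphism. The forms $\sigma_r$ are anti-self-dual, and $\sigma$ vanishes at a point if and only if the torsion endomorphism does. Put $\nu=\frac13\Omega$, and define symmetric matrices $G\geq0$ and $\Phi$ by $\sigma_r\wedge\sigma_s=-G_{rs}\nu$ and $\Phi=S^2\Id-G$. Then
\begin{equation}\label{wedge}
\omega_r\wedge\omega_s=\delta_{rs}\nu,\qquad \phi_r\wedge\omega_s=-S\delta_{rs}\nu,\qquad \phi_r\wedge\phi_s=\Phi_{rs}\nu .
\end{equation}
We also use the connection $\tilde A=A+\frac S2\eta$, which was introduced in \cite{IMV2}.

\begin{lemma}\label{lem:bianchi}
If $d\Omega=0$, then $dS$ is horizontal, $\Phi$ is parallel with respect to $\tilde A$, and
\begin{equation}\label{bianchi}
R=\phi-\tfrac14\Phi\hat\eta,\qquad D\omega=\tfrac12\phi\times\eta,\qquad D\phi=\tfrac12\Phi(\omega\times\eta).
\end{equation}
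\end{lemma}

\begin{proof}
The distribution $V=\ker\Omega$ is integrable, so the differential of a horizontal form has no terms with more than one factor $\eta_r$. Since $2D\omega=R\times\eta$, the part $R'$ of $R$ with exactly one such factor satisfies $R'\times\eta=0$. For any matrix $L$ one has $(L\eta)\times\eta=((\tr L)\Id-L^t)\hat\eta$, so $R'=0$. Thus $R=\phi+K\hat\eta$ for some matrix $K$, and $2D\omega=\phi\times\eta$. As $D\hat\eta=2\omega\times\eta$, the Bianchi identity $DR=0$ gives
\[
D\phi=-2K(\omega\times\eta),\qquad D_XK=0\quad(X\in H).
\]
Differentiating the second equation of \eqref{wedge} we find
\[
\epsilon_{smn}\bigl(2K+\tfrac12\Phi\bigr)_{rm}=-\delta_{rs}\,\xi_n(S).
\]
Taking $r=s=n$ shows that $\xi_n(S)=0$, and then $K=-\frac14\Phi$. The third equation of \eqref{wedge} now gives
\[
D_{\xi_n}\Phi_{rs}=-\tfrac S2(\epsilon_{rnm}\Phi_{ms}+\epsilon_{snm}\Phi_{rm}).
\]
Together with $D_X\Phi=0$, this says that $\Phi$ is $\tilde A$-parallel.
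\end{proof}

\begin{proposition}\label{prop:types}
If $d\Omega=0$, then exactly one of the following holds.
\begin{enumerate}
\item[\rm(i)] $\Phi=\tau\,\Id$ for a constant $\tau$.
\item[\rm(ii)] $S$ is constant, and there is a constant $\lambda\neq0$ such that, for a suitable local choice of $\eta$,
\begin{gather*}
\sigma_2=\sigma_3=0,\qquad \sigma_1\wedge\sigma_1=-\lambda^2\nu,\\
\tilde A_2=\tilde A_3=0,\qquad d\tilde A_1=\sigma_1+\tfrac14\lambda^2\eta_2\wedge\eta_3 .
\end{gather*}
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bianchi}, the eigenvalues of $\Phi$ are constant and the curvature of $\tilde A$ is
\[
\tilde R=\sigma+\tfrac12dS\wedge\eta+\tfrac14G\hat\eta .
\]
This curvature commutes with $\Phi$, hence with $G$. The vectors $\sigma(X,Y)\in\R^3$ span the image of $G$, so $G$ commutes with the rotations about any axis contained in its image. Hence at each point $G$ is scalar or has rank one. If $\Phi$ is not scalar, we can therefore assume that $\Phi=\diag(S^2-\lambda^2,S^2,S^2)$. Then $S$ and $\lambda$ are constant, and $\tilde A_2=\tilde A_3=0$ because $\Phi$ is parallel. The formula for $d\tilde A_1$ follows from that for $\tilde R$.
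\end{proof}

The next lemma is the analytic step of the classification.

\begin{lemma}\label{lem:vanishing}
Let $N$ be a compact $4$-manifold, or a compact seven dimensional qc manifold with $d\Omega=0$. Let $\vartheta=(\vartheta^1,\vartheta^2)$ be a $1$-form with values in a Hermitian vector bundle $\mathcal T$ of rank two, written in a local unitary frame. Assume that the $\vartheta^a,\bar\vartheta^a$ are a basis of the complex $1$-forms (of the horizontal ones, in the second case), and put $\Theta=\vartheta^1\wedge\vartheta^2$. Suppose that $\mathcal T$ has a unitary connection $D$, with curvature $\mathcal R$, such that
\begin{equation}\label{ak}
D\vartheta^a=\bar\beta_a\bar\Theta,\qquad \mathcal R^a_b=\kappa\,\vartheta^a\wedge\bar\vartheta^b+\delta^a_bF
\end{equation}
for a real constant $\kappa$, functions $\beta_a$ and a $2$-form $F$. Then $\beta_1=\beta_2=0$.
\end{lemma}

\begin{proof}
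Put $\Pi=\vartheta^a\wedge\bar\vartheta^a$, $\beta=\beta_a\vartheta^a$ and $f=\beta_a\bar\beta_a$. The $\beta_a$ are the components of a section of $\mathcal T^*\otimes\det\mathcal T^*$. Subscripts $c$ and $\bar c$ denote covariant derivatives, that is, the coefficients of $\vartheta^c$ and $\bar\vartheta^c$.

\emph{Step 1: pointwise identities.} Let $F'=F-(\kappa+f)\Pi+\beta\wedge\bar\beta$. The identity $D^2\vartheta^a=\mathcal R^a_b\wedge\vartheta^b$ reads
\[
F'\wedge\vartheta^a=D\bar\beta_a\wedge\bar\Theta .
\]
Reducing modulo $\bar\vartheta^1$ and modulo $\bar\vartheta^2$, we see that $F'$ is a combination of $\Theta$ and $\bar\Theta$. It is imaginary, so
\[
F=(\kappa+f)\Pi-\beta\wedge\bar\beta-x\Theta+\bar x\bar\Theta,\qquad D\beta_a=B_{ab}\vartheta^b+x\bar\vartheta^a ,
\]
for a section $x$ of $\det\mathcal T^*$ and a tensor $B$. Next, $D^2\beta_a=-\mathcal R^b_a\beta_b-(\tr\mathcal R)\beta_a$ reads
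\[
DB_{ab}\wedge\vartheta^b+Dx\wedge\bar\vartheta^a+B_{ab}\bar\beta_b\bar\Theta+x\beta_a\Theta
=-\kappa\,\beta\wedge\bar\vartheta^a-\beta_a(\kappa\Pi+3F).
\]
Hence $DB$ and $Dx$ are horizontal, and the parts of type $(1,1)$ and $(0,2)$ give
\begin{align}
B_{ab,\bar c}&=(x_b+\kappa\beta_b)\delta_{ac}+(4\kappa+3f)\beta_a\delta_{bc}-3\beta_a\beta_b\bar\beta_c,\label{dB}\\
\epsilon_{ca}x_{\bar c}&=-B_{ab}\bar\beta_b-3\bar x\beta_a .\label{dx}
\end{align}
In particular $B_{ab,\bar a}=2x_b+6\kappa\beta_b$. The $(0,2)$ part of $D^2x=-(\tr\mathcal R)x$ is
\[
\epsilon_{ca}x_{\bar c,\bar a}=x_b\bar\beta_b+2|x|^2 .
\]
We differentiate \eqref{dx} in the direction $\bar a$, sum over $a$ and compare. With $y=\re(x_b\bar\beta_b)$, the result is
\begin{equation}\label{obs}
6(y+\kappa f)+B_{ab}\overline{B_{ba}}+8|x|^2=0 .
\end{equation}
(Pointwise obstructions of this kind go back to Armstrong \cite{Arm}.)

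\emph{Step 2: a weighted divergence.} For a form $Y=Y_c\vartheta^c$ put $\delta Y=\re Y_{c,\bar c}$. Let $\chi=1$ if $\dim N=4$, and $\chi=\eta_1\wedge\eta_2\wedge\eta_3$ otherwise; in the latter case $d\chi=2\omega\cdot\hat\eta$. Since $d\Pi=0$,
\[
d(Y\wedge\Pi\wedge\chi)=-\tfrac12Y_{c,\bar c}\,\Pi^2\wedge\chi .
\]
Thus $\delta Y$ has integral zero for the volume form $\Pi^2\wedge\chi$. On the set $f>0$ consider
\[
Y^1_c=\bar x\beta_c,\quad Y^2_c=B_{ac}\bar\beta_a,\quad Y^3_c=B_{cb}\bar\beta_b,\quad Y^4_c=f^{-1}B_{ab}\bar\beta_a\bar\beta_b\beta_c .
\]
At a given point choose the frame so that $(\beta_1,\beta_2)=(\sqrt f,0)$, and write $u=B_{11}$, $v=B_{12}$, $t=B_{21}$, $z=B_{22}$. Then $(f_1,f_2)=\sqrt f\,(u+\bar x,v)$, and \eqref{dB} gives
\begin{align*}
\delta Y^1&=y+2|x|^2,\\
\delta Y^2&=y+9\kappa f+3f^2+|u|^2+|v|^2+|t|^2+|z|^2,\\
\delta Y^3&=2y+6\kappa f+|u|^2+|z|^2+2\re(v\bar t\,),\\
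\delta Y^4&=y+5\kappa f+|u|^2+|t|^2+\re(v\bar t+ux).
\end{align*}
Let $Y=-48Y^1+5Y^2-19Y^3-3Y^4$, so that $(Y_1,Y_2)=\sqrt f\,(-48\bar x-17u,\ 5v-19t)$. In $\delta Y$ the quantities $y$ and $\kappa f$ both have coefficient $-84$. Eliminating them by \eqref{obs}, we get
\begin{align*}
\delta Y&=15f^2-3|u|^2-3\re(ux)+16|x|^2+5|v|^2-13\re(v\bar t\,)+2|t|^2,\\
f^{-1}\re(Y_cf_{\bar c})&=-17|u|^2-65\re(ux)-48|x|^2+5|v|^2-19\re(v\bar t\,).
\end{align*}
Therefore
\begin{multline*}
9f^{4/9}\,\delta(f^{-4/9}Y)=135f^2+\bigl(41|u|^2+233\re(ux)+336|x|^2\bigr)\\
+\bigl(25|v|^2-41\re(v\bar t\,)+18|t|^2\bigr).
\end{multline*}
Both brackets are non-negative, since $233^2=54289<55104=4\cdot41\cdot336$ and $41^2=1681<1800=4\cdot25\cdot18$. Hence
\begin{equation}\label{ineq}
\delta(f^{-4/9}Y)\geq15f^{14/9}\qquad\text{where }f>0 .
\end{equation}

\emph{Step 3: the zeros of $f$.} Fix a Riemannian metric on $N$. From $|df|^2\leq4f|D\beta|^2$ and $\Delta f\geq2|D\beta|^2-C\sqrt f$ we obtain
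\[
\tfrac95\Delta(f+\varepsilon)^{5/9}\geq\tfrac29(f+\varepsilon)^{-4/9}|D\beta|^2-C',
\]
with $C'$ independent of $\varepsilon>0$. So $f^{-4/9}|D\beta|^2$ is integrable over $\{f>0\}$. Let $\psi\geq0$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We multiply \eqref{ineq} by $\psi(f/\varepsilon)$ and integrate by parts. As $|Y|\leq C\sqrt f\,|D\beta|$,
\[
\int_N\psi(f/\varepsilon)f^{14/9}\leq C\int_{\{\varepsilon\leq f\leq2\varepsilon\}}f^{-4/9}|D\beta|^2 .
\]
The right hand side tends to zero with $\varepsilon$, so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goldberg}]
Take $\mathcal T=T^{1,0}N$, with the tautological form $\vartheta$ and the canonical Hermitian connection $\nabla-\frac12J\nabla J$. Since the metric is almost K\"ahler, the torsion has type $(0,2)$ and is a multiple of the Nijenhuis tensor. The connection induced on $\mathfrak{su}(\mathcal T)=\Lambda^-$ is the Levi-Civita connection. For an Einstein metric with $W^-=0$, its curvature is a constant multiple of the identity of $\Lambda^-$. This is the second equation of \eqref{ak}, so the Nijenhuis tensor vanishes by Lemma~\ref{lem:vanishing}.
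\end{proof}

\section{Classification of compact $7$-dimensional qc manifolds with closed fundamental $4$-form}\label{sec:class}

We begin with case (ii) of Proposition~\ref{prop:types}. For complex $1$-forms $\theta^1,\theta^2,\theta^3$ we write $\theta^{12}=\theta^1\wedge\theta^2$, $\bar\theta^{12}=\bar\theta^1\wedge\bar\theta^2$, $\theta^{a\bar a}=\theta^a\wedge\bar\theta^a$, and so on, and $\varpi_a=\frac\ii2\theta^{a\bar a}$. Given a coframe $(\theta^1,\theta^2,\theta^3,\eta_1)$ with $\eta_1$ real, we set
\[
\eta_2-\ii\eta_3=2\theta^3,\qquad \omega_1=\varpi_1+\varpi_2,\qquad \omega_2+\ii\omega_3=\theta^{12}.
\]

\begin{lemma}\label{lem:frame}
A qc structure has $d\Omega=0$ and is of type {\rm(ii)} if and only if it is locally given by a coframe as above satisfying
\begin{equation}\label{eqs1}
\begin{aligned}
d\eta_1&=2\varpi_1+2\varpi_2-2(c_1+c_2)\varpi_3,\\
d\theta^3&=\ii\rho_3\wedge\theta^3+\bar\theta^{12},\\
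d\rho_3&=-2c_2\varpi_1-2c_1\varpi_2+4c_1c_2\varpi_3,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eqs2}
\begin{aligned}
d\theta^1&=\ii\rho_1\wedge\theta^1+c_1\bar\theta^{23}+n_1\bar\theta^1\wedge\theta^2,\\
d\theta^2&=\ii\rho_2\wedge\theta^2+c_2\bar\theta^{31}+n_2\bar\theta^2\wedge\theta^1 .
\end{aligned}
\end{equation}
Here $c_1\neq c_2$ are real constants, the $\rho_a$ are real $1$-forms with sum zero, and $n_1,n_2$ are complex functions. Moreover $S=\frac12(c_1+c_2)$ and $\lambda=c_1-c_2$.
\end{lemma}

\begin{proof}
In case (ii) choose $\theta^1,\theta^2$ with $\sigma_1=\lambda(\varpi_1-\varpi_2)$. Put $c_1=S+\frac\lambda2$, $c_2=S-\frac\lambda2$ and $\rho_3=\tilde A_1-S\eta_1$. Equation \eqref{str} is the same as $d\eta+\tilde A\times\eta=2\omega+S\hat\eta$. Together with Proposition~\ref{prop:types}, it gives \eqref{eqs1}. Differentiating \eqref{eqs1} and using $c_1\neq c_2$, we get
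\[
d\varpi_a=c_a\im\theta^{123}\quad(a=1,2),\qquad
d\theta^{12}=-\ii\rho_3\wedge\theta^{12}+(c_2\theta^{1\bar1}+c_1\theta^{2\bar2})\wedge\bar\theta^3 .
\]
Let $t^1=d\theta^1-c_1\bar\theta^{23}$ and $t^2=d\theta^2-c_2\bar\theta^{31}$. The equations for $d\varpi_a$ say that $t^a\wedge\bar\theta^a=\theta^a\wedge\bar t^{\,a}$ for each $a$. Hence $t^a=\ii\rho_a\wedge\theta^a+m_a\wedge\bar\theta^a$, where $\rho_a$ is real and the $1$-form $m_a$ does not involve $\theta^a,\bar\theta^a$. The equation for $d\theta^{12}$ becomes
\[
\ii(\rho_1+\rho_2+\rho_3)\wedge\theta^{12}+m_1\wedge\bar\theta^1\wedge\theta^2+m_2\wedge\theta^1\wedge\bar\theta^2=0 .
\]
So $m_1$ is a multiple of $\theta^2$, $m_2$ is a multiple of $\theta^1$, and $\rho_1+\rho_2+\rho_3=0$.

Conversely, \eqref{eqs1} gives \eqref{str} with $A=(\rho_3+S\eta_1,0,0)-\frac S2\eta$ and $\sigma=(\lambda(\varpi_1-\varpi_2),0,0)$. By \eqref{eqs2} the distribution $V$ is integrable, so $d\Omega=0$.
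\end{proof}

\paragraph{Model A.} Let $c_1\neq c_2$ be non-zero real numbers and $h=\diag(c_1,c_2^{-1},1)$. The group $\SU(h)$ is isomorphic to $\SU(3)$ if $c_1,c_2>0$, and to $\SU(2,1)$ otherwise. Write its Maurer--Cartan form as
\begin{equation}\label{mc}
\begin{pmatrix}
\ii a_1&\theta^3&-\bar\theta^2\\
-c_1c_2\bar\theta^3&\ii a_2&c_2\theta^1\\
c_1\theta^2&-\bar\theta^1&\ii a_3
\end{pmatrix},
\end{equation}
and put $\rho_i=a_k-a_j$ and $\eta_1=a_1/c_1-a_2/c_2$. The Maurer--Cartan equations are the equations for $d\theta^a$ in Lemma~\ref{lem:frame}, with $n_1=n_2=0$, together with
\begin{equation}\label{da}
da_1=2c_1(\varpi_2-c_2\varpi_3),\qquad da_2=-2c_2(\varpi_1-c_1\varpi_3).
\end{equation}
Thus \eqref{eqs1} and \eqref{eqs2} hold. The one-parameter group $K$ generated by $\ii\diag(c_1,c_2,-c_1-c_2)$ fixes $\eta_1$ and multiplies the $\theta^a$ by phases with product one. We obtain an invariant qc structure of type (ii) on $\SU(h)/K$. When $K$ is not closed, the quotient is understood locally.

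\paragraph{Model B.} Let $c\neq0$ be a constant. On a surface $\Sigma$, take a unitary coframe $\theta^2$, real $1$-forms $\rho_a$ with sum zero and a complex function $n$, such that
\begin{equation}\label{surface}
\begin{gathered}
d\theta^2=\ii\rho_2\wedge\theta^2,\qquad \ii\,d\rho_1=(c+|n|^2)\theta^{2\bar2},\qquad \ii\,d\rho_3=c\,\theta^{2\bar2},\\
\bigl(dn-\ii(2\rho_1-\rho_2)n\bigr)\wedge\theta^2=0 .
\end{gathered}
\end{equation}
So $n$ is a holomorphic section of a Hermitian line bundle, and the Gauss curvature is $4c+2|n|^2$. For $c<0$ these are the equations of a projective special K\"ahler curve \cite{Freed}. Equations \eqref{surface} imply that the real-linear connection
\begin{equation}\label{flat}
\nabla(z_1,z_3)=\bigl(dz_1-\ii\rho_1z_1-c\bar z_3\bar\theta^2+n\bar z_1\theta^2,\ \ dz_3-\ii\rho_3z_3+\bar z_1\bar\theta^2\bigr)
\end{equation}
is flat. On $\Sigma\times\C^2$ put $(\theta^1,\theta^3)=\nabla(z_1,z_3)$. The form $2\varpi_1+2\varpi_2-2c\varpi_3$ is closed; let $\eta_1$ be a connection form with this curvature on a principal $\R$-bundle. Then \eqref{eqs1} and \eqref{eqs2} hold with $(c_1,c_2,n_1,n_2)=(c,0,n,0)$. The two groups of \cite{CFS} are of this form, with $(c,|n|^2)=(-1,0)$ and $(-\frac13,\frac49)$.

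\begin{proposition}\label{prop:AB}
If $M$ is compact, $d\Omega=0$ and $M$ is of type {\rm(ii)}, then $M$ is locally isomorphic to Model A if $c_1c_2\neq0$, and to Model B if $c_1c_2=0$.
\end{proposition}

\begin{proof}
Passing to a double cover, we may assume that $\xi_1$ is globally defined. The coframes of Lemma~\ref{lem:frame} then form a principal $T^2$-bundle $\mathcal P$ with connection $(\rho_1,\rho_2)$. Put $Dn_1=dn_1-\ii(2\rho_1-\rho_2)n_1$ and $Dn_2=dn_2-\ii(2\rho_2-\rho_1)n_2$. Differentiating \eqref{eqs2} we obtain
\begin{equation}\label{dn}
\begin{aligned}
\ii\,d\rho_1\wedge\theta^1&+(Dn_1-c_1\bar n_2\bar\theta^3)\wedge\bar\theta^1\wedge\theta^2\\
&=\bigl((c_1+|n_1|^2)\theta^{2\bar2}+c_1c_2\theta^{3\bar3}+n_1n_2\bar\theta^{12}\bigr)\wedge\theta^1,\\
\ii\,d\rho_2\wedge\theta^2&+(Dn_2+c_2\bar n_1\bar\theta^3)\wedge\bar\theta^2\wedge\theta^1\\
&=\bigl((c_2+|n_2|^2)\theta^{1\bar1}+c_1c_2\theta^{3\bar3}-n_1n_2\bar\theta^{12}\bigr)\wedge\theta^2 .
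\end{aligned}
\end{equation}

Suppose first that $c_1c_2\leq0$. Consider the vector field on $\mathcal P$ on which $\theta^3=1$ and $\theta^1,\theta^2,\eta_1,\rho_1,\rho_2$ vanish. Reducing the equations \eqref{dn} modulo $\theta^1$ and $\theta^2$ respectively, we find that along its flow
\[
\dot n_1=c_1\bar n_2,\qquad \dot{\bar n}_2=-c_2n_1 .
\]
As $\mathcal P$ is compact, the solutions are bounded on the whole line. Hence
\begin{equation}\label{growth}
c_1n_2=c_2n_1=0 .
\end{equation}

Suppose next that $c_1c_2>0$, and let $\kappa=\pm1$ be the sign of $c_1$. Put
\[
\vartheta^1=\sqrt{|c_2|}\,\theta^1,\quad \vartheta^2=\sqrt{|c_1|}\,\bar\theta^2,\quad \psi=\sqrt{c_1c_2}\,\theta^3,\quad
\Gamma=\begin{pmatrix}-\ii\rho_1&\kappa\bar\psi\\-\kappa\psi&\ii\rho_2\end{pmatrix}.
\]
Then $\Gamma$ is a unitary connection on a bundle of rank two associated to $\mathcal P$. By \eqref{eqs2}, $d\vartheta^a+\Gamma^a_b\wedge\vartheta^b=\bar\beta_a\bar\Theta$ with $\bar\beta_1=n_1/\sqrt{|c_1|}$ and $\bar\beta_2=-\bar n_2/\sqrt{|c_2|}$. By \eqref{eqs1}, the curvature satisfies
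\begin{gather*}
\mathcal R^2_1=-\kappa(d\psi-\ii\rho_3\wedge\psi)=\kappa\,\vartheta^2\wedge\bar\vartheta^1,\\
\mathcal R^1_1-\mathcal R^2_2=\ii\,d\rho_3+2\psi\wedge\bar\psi=\kappa(\vartheta^1\wedge\bar\vartheta^1-\vartheta^2\wedge\bar\vartheta^2).
\end{gather*}
So \eqref{ak} holds, and $n_1=n_2=0$ by Lemma~\ref{lem:vanishing}.

Thus $n_1=n_2=0$ whenever $c_1c_2\neq0$. In that case \eqref{dn} determines $d\rho_1$ up to a multiple of $\varpi_1$ and $d\rho_2$ up to a multiple of $\varpi_2$. Since the sum of the $\rho_a$ is zero,
\[
d\rho_1=4c_2\varpi_1-2c_1\varpi_2-2c_1c_2\varpi_3,\qquad d\rho_2=-2c_2\varpi_1+4c_1\varpi_2-2c_1c_2\varpi_3 .
\]
The forms $a_i=\frac13(\rho_j-\rho_k)$ then satisfy \eqref{da}. Hence $\eta_1-a_1/c_1+a_2/c_2$ is closed, and it vanishes for a suitable local section of $\mathcal P$. The matrix \eqref{mc} satisfies the Maurer--Cartan equation, so it comes from a local map to $\SU(h)$. This map induces a local isomorphism with Model A.

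Finally, let $c_1c_2=0$. Replacing $(\theta^1,\theta^2)$ by $(\theta^2,-\theta^1)$ if necessary, we may assume that $c_2=0$ and $c_1=c\neq0$. By \eqref{growth}, $n_2=0$; write $n=n_1$. The second equation of \eqref{dn} shows that $d\rho_2$ is a multiple of $\theta^{2\bar2}$, and so is $d\rho_1$ by \eqref{eqs1}. The first equation then gives
\[
\ii\,d\rho_1=(c+|n|^2)\theta^{2\bar2},\qquad Dn=n'\theta^2+n''\bar\theta^1 .
\]
Differentiating the formula for $d\rho_1$ we get $\bar nn''=0$. Since $n''$ also vanishes in the interior of the zero set of $n$, it vanishes everywhere. Choose a local section of $\mathcal P$ for which the $\rho_a$ vanish along the leaves of $\theta^2=0$. Then $\theta^2$, $\rho_a$ and $n$ descend to the local leaf space $\Sigma$ and satisfy \eqref{surface}. The equations for $d\theta^1$ and $d\theta^3$ say that $(\theta^1,\theta^3)$ is closed with respect to the flat connection \eqref{flat}. So it is locally of the form $\nabla(z_1,z_3)$, and we have Model B.
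\end{proof}

We turn to case (i). The model is analogous to the Gibbons--Hawking ansatz \cite{GH} and to its hyperbolic version, due to LeBrun \cite{LeB}.

\paragraph{Model C.} Let $\Hyp\subset\R^{3,1}$ be hyperbolic space, with position vector $X$. Thus $\langle X,X\rangle=-1$ and $\Delta X=3X$, where $\Delta=\operatorname{div}\operatorname{grad}$. If $w>0$ solves $\Delta w=3w$ on an open set, the $\R^{3,1}$-valued $2$-form
\[
\mathcal F_w=2*(w\,dX-X\,dw)
\]
is closed. Let $\Xi$ be a connection form with curvature $\mathcal F_w$ on a principal $\R^{3,1}$-bundle. Take a local oriented orthonormal frame $X_1,X_2,X_3$ of $\Hyp$, with dual coframe $E$ and Levi-Civita forms $A$, so that $DE=0$ and $R=\hat E$. Write $\Xi=\eta_rX_r+2\theta X$. The equation $d\Xi=\mathcal F_w$ is equivalent to
\begin{equation}\label{modelC}
D\eta=2\theta\wedge E+2w\hat E,\qquad d\theta=-\tfrac12E\cdot\eta-*dw .
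\end{equation}
So \eqref{str} holds with $e^0=w^{-1/2}\theta$ and $e^r=w^{1/2}E_r$. The distribution $V=\ker(\theta,E)$ is integrable, so $d\Omega=0$. By \eqref{sigma}, $S=-1/(2w)$ and $\sigma_i=S(e^{0i}-e^{jk})\neq0$.

\begin{proposition}\label{prop:C}
Suppose that $M$ is compact, $d\Omega=0$, $\Phi=\tau\,\Id$ and $\sigma\not\equiv0$. Then $\tau=0$, the zero set $Z$ of $\sigma$ is a finite non-empty union of compact leaves of $V$, and $U=M\setminus Z$ is locally isomorphic to Model C.
\end{proposition}

\begin{proof}
We have $G=(S^2-\tau)\Id$, so $S^2\geq\tau$, and $U=\{S^2>\tau\}$ is a union of leaves.

\emph{Step 1: $\tau\leq0$.} Suppose that $\tau=m^2>0$, with the sign of $m$ chosen so that $mS<0$. By \eqref{bianchi}, the connections $A\pm\frac m2\eta$ have curvatures $\psi^\pm=\phi\pm m\omega$. These are horizontal, so both connections descend to the local leaf spaces of $V$. By \eqref{wedge},
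\[
\psi^\pm_r\wedge\psi^\pm_s=2m(m\mp S)\delta_{rs}\nu,\qquad \psi^+_r\wedge\psi^-_s=0 .
\]
We use a theorem of Pleba\'nski and Capovilla--Jacobson--Dell \cite[Theorem~2.1 and Lemma~2.2]{Fine}: if the curvature of an $\SO(3)$-connection on a $4$-manifold satisfies $\psi_r\wedge\psi_s=2\delta_{rs}\,\mathrm{vol}$ for a volume form $\mathrm{vol}$, then the metric with this volume form for which the $\psi_r$ are self-dual is Einstein, with Einstein constant $\pm3$.

We obtain a transverse metric $g_+$ on $M$ and a transverse metric $g_-$ on $U$, with $\mathrm{Ric}(g_\pm)=3\varepsilon_\pm g_\pm$ and $|\varepsilon_\pm|=1$. They are conformal:
\[
g_-=u^{-2}g_+,\qquad u^4=\frac{|S|+|m|}{|S|-|m|}>1 .
\]
The formulas for a conformal change \cite[Theorem~1.159]{Besse} give, with respect to $g_+$,
\[
\nabla^2u=hg_+,\qquad \varepsilon_-=\varepsilon_+u^2+2uh-|du|^2
\]
for some function $h$. Taking the divergence of the first equation, we find $dh=-\varepsilon_+du$. So on each component of $U$ there is a constant $h_0$ such that
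\[
|du|^2=-\varepsilon_+u^2+2h_0u-\varepsilon_- .
\]
In particular $d\log u$ is bounded there. Since $u$ would tend to infinity at a boundary point of the component, $U=M$. If $u$ is not constant, its maximum and minimum are the two roots of this quadratic, whose product is $\pm1$. If $u$ is constant, then $h=0$ and $u=1$. Both cases contradict $u>1$.

\emph{Step 2: the local form.} On $U$ the $\sigma_r$ are orthogonal and have the same non-zero length. So there is a horizontal coframe $e^0$, $e=(e^1,e^2,e^3)$, unique up to sign for given $\eta$, such that
\[
\omega=P+Q,\qquad \phi=aP+bQ,\qquad\text{where }P=e^0\wedge e,\quad Q=\hat e .
\]
The functions $a,b$ satisfy $a+b=-2S$, $ab=\tau$ and $a\neq b$. The $1$-form $\gamma=-2(a-b)^{-2}dS$ is closed and horizontal, and $da=a(a-b)\gamma$, $db=-b(a-b)\gamma$. Write $\gamma=\gamma_0e^0+\vec\gamma\cdot e$. Equations \eqref{bianchi} become
\[
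DP=\tfrac b2Q\times\eta-\gamma\wedge(aP-bQ),\qquad DQ=\tfrac a2P\times\eta+\gamma\wedge(aP-bQ).
\]
These determine $de^0$ and $De$. Indeed, suppose that $2$-forms $t^0,\dots,t^3$ satisfy $t^r\wedge e^s=e^r\wedge t^s$ for all $r\neq s$. Then for each $s$ the $3$-form $t^s\wedge e^s$ is divisible by all four $e^r$, so $t^s=l^s\wedge e^s$. The relations $(l^r+l^s)\wedge e^{rs}=0$ then force $t^s=0$. One checks by substitution that the solution is
\begin{equation}\label{de}
\begin{aligned}
de^0&=-\tfrac b2\,e\cdot\eta+(\tfrac b2-a)\gamma\wedge e^0+b\,\vec\gamma\cdot Q,\\
De&=\tfrac a2\,e^0\wedge\eta-\tfrac b2\,\gamma\wedge e-b\gamma_0Q+a\,e^0\wedge(\vec\gamma\times e).
\end{aligned}
\end{equation}
From $d\gamma=0$ it follows that along the leaves of $V$
\[
d\gamma_0=\tfrac a2\,\vec\gamma\cdot\eta,\qquad D\vec\gamma=-\tfrac b2\,\gamma_0\eta .
\]
On a leaf, $a$ and $b$ are constant and $\gamma$ is bounded. Consider the complete curves in the leaf along which $A=0$ and $\eta=\eta^0dt$, with $\eta^0\in\R^3$ constant. As $ab\leq0$, boundedness along all these curves gives $a\vec\gamma=0$ and $b\gamma_0=0$.

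If $a\neq0$ on an open set, then \eqref{de} reduces there to $de^0=-\frac b2e\cdot\eta$ and $De=\frac a2e^0\wedge\eta$. The horizontal part of $D^2e=R\times e$ reads $-a\,e^0\wedge Q=2a\,e^0\wedge Q$, which is absurd. Hence $a=0$, $\tau=0$, $b=-2S$ and $\gamma_0=0$. Put
\[
\varepsilon=b/|b|,\qquad w=1/|b|,\qquad E=w^{-1/2}e,\qquad \theta=w^{1/2}e^0 .
\]
Then \eqref{bianchi} and \eqref{de} give $DE=0$ and $R=\varepsilon\hat E$. So $E$ and $A$ are locally the coframe and the Levi-Civita forms of a $3$-manifold of constant curvature $-\varepsilon$, and $w$ is a function on it. Moreover
\[
\omega=\theta\wedge E+w\hat E,\qquad d\theta=-\tfrac\varepsilon2E\cdot\eta-*dw ,
\]
and $d^2\theta=0$ gives $\Delta w=3\varepsilon w$. For a function $\varphi$ on the $3$-manifold, the Hodge dual of $d\varphi$ in $M$ is $\pm\theta\wedge*d\varphi\wedge\eta_1\wedge\eta_2\wedge\eta_3$. Therefore the Laplacian of $M$ satisfies
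\begin{equation}\label{lap}
\Delta_M\varphi=w^{-1}\Delta\varphi .
\end{equation}
Thus $\Delta_Mw=3\varepsilon$. Since $w$ attains a minimum on each component of $U$, we have $\varepsilon=1$. Now \eqref{modelC} holds, so $U$ is locally isomorphic to Model C.

\emph{Step 3: the zero set.} The function $b=-2S\geq0$ is smooth on $M$ and has zero set $Z$. On $U$ we have $\Delta_Mw=3$ with $w=1/b$, so $Z$ is not empty. Let $\psi_j$ be smooth concave functions with $0\leq\psi_j'\leq1$, equal to the identity on $[0,j]$ and constant near infinity. Then $\psi_j(w)$ extends smoothly to $M$, and $\Delta_M\psi_j(w)\leq3$. By Green's formula, with a positive Green function, the mean of $\psi_j(w)$ exceeds its value at a fixed point of $U$ by at most a constant independent of $j$. Hence $Z$ has measure zero and $1/b$ is integrable.

Near a point of $Z$, $b$ is a non-negative function of four transverse coordinates $y$. If its Hessian vanished at that point, then $b=O(|y|^4)$, and $1/b$ would not be integrable. On the other hand, $\Delta_Mw=3$ gives
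\[
b\,\Delta_Mb=2|db|^2-3b^3
\]
on $M$. The quadratic terms of this equation show that each non-zero eigenvalue of the Hessian is a quarter of its trace. So the Hessian has rank four, and the zeros of $b$ are isolated in the local leaf spaces. As $Z$ is compact, it is a finite union of compact leaves.
\end{proof}

Propositions~\ref{prop:types}, \ref{prop:AB} and~\ref{prop:C} prove Theorem~\ref{thm:class}, except for the existence statement, which is the subject of Section~\ref{sec:examples}. The next result gives the converse part of Theorem~\ref{thm:sc}.

\begin{proposition}\label{prop:sc}
Let $M$ be as in Theorem~\ref{thm:class} and simply connected. Then $M$ is homothetic to Model A with $(c_1,c_2)=(p,q)$, for exactly one pair of coprime integers $p>q>0$.
\end{proposition}

\begin{proof}
In case (B), formula \eqref{flat} defines a flat connection on a real vector bundle of rank four associated to $\mathcal P$. This bundle is trivial, so the closed form $(\theta^1,\theta^3)$ is the differential of a map $M\to\R^4$. That map is a submersion, which is impossible as $M$ is compact.

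In case (C), $U$ is simply connected because $Z$ has codimension four. So the local maps to hyperbolic space glue to a map $X\colon U\to\Hyp$. Since $|dX|^2=3/w$ is bounded, $X$ is bounded. Its time coordinate $X_0>0$ has bounded gradient and satisfies $\Delta_MX_0=3X_0/w$, by \eqref{lap}. We integrate over the complement of a tube around $Z$ and let the radius tend to zero. This gives $\int_UX_0/w=0$, a contradiction.

In case (A), $M$ is locally homogeneous, hence real analytic. The local Killing fields given by $\mathfrak{su}(h)$ extend to $M$ by \cite{Nom}, and they preserve the qc structure. The isometry group of $M$ is compact, so $h$ is definite and $c_1,c_2>0$. The resulting action of $\SU(3)$ has an open orbit and is therefore transitive. The stabilizer is connected, so it is the group $K$. Thus $K$ is closed and $c_1/c_2$ is rational. After a homothety, and exchanging $c_1$ and $c_2$ if necessary, $(c_1,c_2)=(p,q)$. The pair is determined by the homothety invariant $|\lambda|/S=2(p-q)/(p+q)$.
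\end{proof}

\section{Compact $7$-dimensional qc manifolds with closed fundamental $4$-form and non-zero torsion}\label{sec:examples}

In this section we complete the proofs of Theorems~\ref{thm:sc} and~\ref{thm:class}.

\subsection{Example 1 (Aloff--Wallach spaces)}

Take Model A with $(c_1,c_2)=(p,q)$, where $p>q>0$ are coprime. Conjugation by $h^{1/2}$ identifies $\SU(h)/K$ with $W_{p,q}$. By Lemma~\ref{lem:frame}, this qc structure is integrable and has $d\Omega=0$, $S=\frac12(p+q)$ and $\lambda=p-q\neq0$. Together with Proposition~\ref{prop:sc}, this proves Theorem~\ref{thm:sc}.

If instead $c_1\neq c_2$ are non-zero integers, not both positive, then $K$ is a circle in $\SU(2,1)$. Any torsion-free cocompact lattice $\Gamma$ gives a compact example $\Gamma\backslash\SU(2,1)/K$.

\subsection{Example 2 (circle bundles over $S^2\times T^4$)}

Take Model B with $c=1$ and $n=0$. Let $\Sigma$ be the sphere of curvature $4$, and $\rho_1=\rho_3=-\frac12\rho_2$. Then \eqref{surface} holds, and \eqref{flat} is a flat connection on the sum of two spinor line bundles. Parallel sections identify this bundle with $S^2\times\R^4$, and the forms $\theta^1,\theta^3$ are invariant under the translations of $\R^4$.

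The connection preserves the fibrewise form $\im(\bar z_1z_1'-\bar z_3z_3')$. Hence $2(\varpi_1-\varpi_3)$ is a constant symplectic form on $\R^4$. Choose a lattice on which its periods lie in $2\pi\Z$. Since $\int_{S^2}2\varpi_2=2\pi$, the form $2\varpi_1+2\varpi_2-2\varpi_3$ is the curvature of a connection $\eta_1$ on a circle bundle over $S^2\times T^4$. The total space is a compact example in case (B).

\subsection{Example 3 (torus fibrations over hyperbolic $3$-manifolds)}

Let $\Lambda\subset\R^{3,1}$ be the lattice with basis $\alpha_1,\dots,\alpha_4$ and Gram matrix
\[
\begin{pmatrix}4&-2&0&-2\\-2&4&-2&0\\0&-2&2&-1\\-2&0&-1&2\end{pmatrix}.
\]
The vector $v=2\alpha_1+2\alpha_2+3\alpha_3+3\alpha_4$ is primitive, $\langle v,v\rangle=-14$, and $\langle v,\alpha_r\rangle<0$ for all $r$. The principal submatrices of order three are positive definite. So the inequalities $\langle X,\alpha_r\rangle\leq0$ define a compact simplex in $\Hyp$, with dihedral angles $\frac\pi2$, $\frac\pi3$ and $\frac\pi4$, which contains $o=v/\sqrt{14}$ in its interior. The reflections in its faces preserve $\Lambda$, and they generate a discrete group $\mathcal W$ with this simplex as fundamental domain. Define
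\[
w=\ell\sum_{\gamma\in\mathcal W}\frac{e^{-2r_\gamma}}{\sinh r_\gamma},\qquad \ell=\frac{\sqrt{14}}{8\pi},
\]
where $r_\gamma$ is the distance from $\gamma o$. The series converges off the orbit of $o$, because the number of orbit points in a ball of radius $r$ is $O(e^{2r})$. Its sum is a positive, $\mathcal W$-invariant solution of $\Delta w=3w$.

\emph{Integrality.} The flux of $\mathcal F_w$ through a small sphere around $o$ is $8\pi\ell\,o=v$. On the face orthogonal to $\alpha_r$, the normal derivative of $w$ is zero and that of $X$ is a multiple of $\alpha_r$. So the flux through this face is $t_r\alpha_r$ for some $t_r\in\R$. By Stokes' theorem $\sum t_r\alpha_r=v$, whence $t_r\in\Z$. Thus the flux through every face of the tessellation lies in $\Lambda$.

Let $\Gamma\subset\mathcal W$ be a torsion-free, orientation preserving subgroup of finite index. Let $N^\circ$ be the compact manifold $\Gamma\backslash\Hyp$ with the finitely many poles of $w$ removed. Since $N^\circ$ retracts onto the $2$-skeleton of the tessellation, the class of $\mathcal F_w$ comes from $H^2(N^\circ,\Lambda)$, with local coefficients. So there is a bundle $U\to N^\circ$ with fibre $T^4=\R^{3,1}/\Lambda$ and linear monodromy $\Gamma$, carrying a connection $\Xi$ with curvature $\mathcal F_w$. Model C defines a qc structure on $U$.

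\emph{Extension over the poles.} By symmetry it is enough to consider $o$. Use coordinates $X=(X_0,\mathbf x)$ with $o=(1,0)$. Write $\mathbf x=s\mathbf n$, where $|\mathbf n|=1$, $s=\sinh r$ and $X_0=\cosh r$. Near $o$, $w$ is the sum of $w_0=\ell\cosh 2r/\sinh r$ and a smooth solution. If $\varsigma$ is the area form of the unit sphere, then
\[
\mathcal F_{w_0}=\bigl(2\ell\varsigma,\ d(2\ell sX_0\,\mathbf n\times d\mathbf n)\bigr).
\]
Consider the Hopf map $\mathbf x=y\ii\bar y$, $y\in\mathbb H$, and put $\mu=\im(dy\,\bar y)$ and $\zeta=-2s^{-1}\mu\cdot\mathbf n$. Then $s=|y|^2$, the form $\zeta$ has period $4\pi$ on the Hopf circles, and
\[
d\zeta=\varsigma,\qquad s(\mathbf n\times d\mathbf n-\zeta\mathbf n)=2\mu .
\]
Over a punctured ball around $o$, the bundle $U$ has Chern class $v$. So it is associated to the Hopf bundle through the circle $\R v/\Z v\subset T^4$, which is embedded because $v$ is primitive. Hence it is the complement of $\{y=0\}$ in a neighbourhood of this set in $\mathbb H\times_{S^1}T^4\cong\mathbb H\times T^3$. Adding one such $3$-torus for each pole, we obtain a compact manifold $M\supset U$.

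Two connections with the same curvature over the punctured ball are gauge equivalent. So in local coordinates $(y,t)\in\mathbb H\times v^\perp$ we may assume that
\[
\Xi=\bigl(2\ell\zeta,\ dt+2\ell sX_0\,\mathbf n\times d\mathbf n\bigr)+\Xi',
\]
where $\Xi'$ is pulled back from a smooth form on the ball. If $\Xi_0$ is the time component of $\Xi$, then
\[
\Xi-\frac{\Xi_0}{X_0}X=\Bigl(0,\ dt+\frac{2\ell}{X_0}\bigl(2\mu+|y|^2\,\mathbf x\times d\mathbf x\bigr)\Bigr)+\Xi'',
\]
where $\Xi''$ is also pulled back from a smooth form on the ball. This expression is smooth in $(y,t)$, and its scalar product with $X_r$ is $\eta_r$. So $\eta$ extends smoothly to $M$, and so do $A$ and $\omega=\frac12D\eta$.

The Hopf map has zero differential at $y=0$. Therefore, taking the $X_r$ along the coordinate axes at $o$, we have at $y=0$
\[
\eta=dt,\qquad \omega_i=2\ell\,d\mu_i=4\ell\,(dy_0\wedge dy_i+dy_j\wedge dy_k).
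\]
Thus \eqref{str} defines an integrable qc structure on all of $M$, and $d\Omega=0$ by continuity. The function $S=-1/(2w)$ and the torsion endomorphism vanish exactly on the added tori. This is a compact example in case (C), and the proof of Theorem~\ref{thm:class} is complete.

\end{document}
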